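\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\mcS}{\mathcal S}
\newcommand{\K}{\mathcal K}
\newcommand{\E}{\mathcal E}
\newcommand{\Id}{\mathbb I}
\newcommand{\del}{\partial}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\diag}{diag}
\newcommand{\step}[1]{\par\medskip\noindent\emph{#1}}

\begin{document}
\title{Global Regularity and Physicality in a 3D\\ Q-tensor Model with Arbitrary Frank Constants}
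\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the Landau--de Gennes theory of nematics, unequal splay and bend constants are usually obtained from a cubic elastic term. That term makes the energy unbounded from below and allows its gradient flow to break down. For any four Frank constants obeying the strict Ericksen inequalities, we construct a polynomial, frame-indifferent, coercive elastic energy that reduces to the corresponding Oseen--Frank energy. Its three dimensional gradient flow has global smooth solutions for data of any size and, for suitable bulk potentials, preserves the physical bounds on the eigenvalues. Regularity follows from a general theorem on gradient systems with non-diagonal principal part and critical growth, whose proof uses no monotonicity formula.
\end{abstract}

\section{Introduction}

The subject of this paper is the conflict between elastic anisotropy and well-posedness in the Landau--de Gennes theory of nematic liquid crystals. We show that in three dimensions the conflict can be removed, however large the anisotropy.

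A configuration is a map $Q$ from a three dimensional domain $\Omega$ into the space $\mcS$ of symmetric traceless $3\times3$ matrices. It is \emph{physical} if its eigenvalues lie in $(-\frac13,\frac23)$. Its energy is
\[
 \E[Q]=\int_\Omega W(Q,\nabla Q)+F(Q)\,dx+\frac\gamma2\int_{\del\Omega}|Q-\tilde Q|^2 ,
\]
where the elastic density $W(Q,P)$ is quadratic in $P=(P_1,P_2,P_3)\in\mcS^3$, and $\gamma\ge0$ is the anchoring strength. The bulk density is usually the polynomial
\begin{equation}\label{bulk}
 F(Q)=\frac a2\tr(Q^2)-\frac b3\tr(Q^3)+\frac c4\tr^2(Q^2),\qquad b\ge0,\ c>0,
\end{equation}
or the singular potential of Ball and Majumdar~\cite{BM}. The $L^2$ gradient flow is
\begin{equation}\label{flow}
 \del_tQ=\del_kW_{P_k}-W_Q-F'(Q)\ \text{ in }\Omega,\qquad
 \nu_kW_{P_k}+\gamma(Q-\tilde Q)=0\ \text{ on }\del\Omega .
\end{equation}
Gradients are taken within $\mcS$, so no Lagrange multipliers appear.

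On uniaxial states $Q=s(n\otimes n-\frac13\Id)$, with $s>0$ fixed and $|n|=1$, the density $W$ should equal the Oseen--Frank density
\[
 W_{OF}=K_1(\dv n)^2+K_2(n\cdot\curl n)^2+K_3|n\times\curl n|^2+(K_2+K_4)\big[\tr(\nabla n)^2-(\dv n)^2\big].
\]
This is positive definite exactly when the strict Ericksen inequalities~\cite{Er} hold:
\begin{equation}\label{ericksen}
 2K_1>K_2+K_4,\qquad K_2>|K_4|,\qquad K_3>0 .
\end{equation}
The customary choice is
\begin{equation}\label{cubic}
 W=L_1|\nabla Q|^2+L_2\del_jQ_{ik}\del_kQ_{ij}+L_3\del_jQ_{ij}\del_kQ_{ik}+L_4Q_{lk}\del_kQ_{ij}\del_lQ_{ij}.
\end{equation}
Here $K_1\neq K_3$ forces $L_4\ne0$, and then the energy with bulk density \eqref{bulk} is unbounded from below~\cite{BM}. Iyer, Xu and Zarnescu~\cite{IXZ} studied the resulting flow in two dimensions. They proved global existence for data that are small in $L^\infty$, and exhibited large data with no global smooth solution. They also suggested that global existence is tied to physicality. In three dimensions they proved that eigenvalue bounds persist when $L_2+L_3=L_4=0$, in which case $K_1=K_2=K_3$. This leaves a basic question.
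\begin{quote}
Is there a $Q$-tensor energy, quadratic in $\nabla Q$, with prescribed unequal Frank constants, whose three dimensional flow stays smooth and physical for all time?
\end{quote}

Two remedies for the cubic instability have been explored. One keeps \eqref{cubic} and uses the singular potential. Regularity of minimizers is then studied in~\cite{BP} in two dimensions, and partial regularity in~\cite{EKT}. For the flow with $L_4=0$, hence $K_1=K_3$, Liu, Lu and Xu~\cite{LLX} and Liu and Xu~\cite{LX} bound the dimension of the set where physicality may fail. The other remedy adds elastic terms of higher degree. Golovaty, Novack and Sternberg~\cite{GNS} and Feng and Hong~\cite{FH} obtained coercive energies in this way and proved that minimizers converge to Oseen--Frank minimizers. These two papers are the closest to ours, but they give neither everywhere regularity nor preservation of eigenvalue bounds. For one elastic constant, eigenvalue preservation is known even in the presence of a co-rotational fluid~\cite{Wi,WXZ,CXZ}.

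We answer the question affirmatively. Specifically, we prove the following.
\begin{itemize}
\item For all constants satisfying \eqref{ericksen}, an explicit polynomial density reduces to $W_{OF}$ and generates a flow that is globally smooth and preserves physicality (Theorem~\ref{thmMain}). No density \eqref{cubic} with unequal $K_1,K_2,K_3$ preserves the same eigenvalue bounds (Proposition~\ref{propNoGo}).
\item Solutions are globally smooth, for data of any size, for a whole class of densities in which the anisotropy enters through the commutators $[Q,\del_kQ]$ (Theorem~\ref{thmLarge}).
\item A universal gradient estimate holds for every three dimensional gradient system, quadratic in the gradient and uniformly parabolic, that has one suitable scalar subsolution (Theorem~\ref{thmGeneral}).
\end{itemize}
To our knowledge this is the first large data regularity result for a three dimensional $Q$-tensor flow with $K_1\ne K_3$.

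The construction rests on the fact that Frank constants only measure the cost of rotating the eigenframe of $Q$. The commutator $[Q,\del_kQ]$ records this rotation and ignores variations of the eigenvalues. If all the anisotropy is placed in the commutators, the eigenvalues feel only a scalar diffusion, and maximum principles survive.

Regularity is harder. The principal part of \eqref{flow} is far from diagonal and the term $W_Q$ has critical growth, so a bound on $|Q|$ does not by itself give smoothness. The classical theory of such nonlinearities~\cite{HW,Ca,GS} requires a diagonal principal part. The approaches through monotonicity formulas~\cite{St,BFS} require structure that general Frank constants destroy. Our proof has three parts. First, we prove a Liouville theorem for bounded equilibria. Second, we deduce that a large gradient can be traced backwards in time along a chain whose length is paid for by dissipation. Third, we show that the dissipation is small at some scale.

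The third part uses the weak Harnack inequality as in~\cite{HW,Ca,GS}. The second resembles Tao's backward propagation argument for the Navier--Stokes equations~\cite{Tao}. In the first, we test the stress tensor with a vector field built from the projections of a small set, in the spirit of the width functions of~\cite{ACP}. The stress tensor was also used recently, in a different way, to prove boundary regularity of Oseen--Frank minimizers without monotonicity~\cite{DFWW}.

\subsection*{Plan of this paper.}
The results are stated in Section~\ref{sxnMain}. Section~\ref{sxnGlobal} contains the regularity theory, and Section~\ref{sxnPhys} the results on physicality. Section~\ref{sxnRough} treats finite energy data, strong anchoring and minimizers. Two algebraic computations, the form of the flow and the reduction to the Oseen--Frank energy, are in Appendices~\ref{appFlow} and~\ref{appOF}.

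\section{Main results and notational conventions}\label{sxnMain}

Throughout, $\Omega$ is a bounded smooth domain in $\R^3$ or the torus $\mathbb T^3$, the map $\tilde Q$ is smooth, and $0\le\gamma<\infty$ unless stated otherwise. Initial data are called \emph{compatible} if they belong to $C^3(\overline\Omega)$ and satisfy the boundary condition in \eqref{flow}.

We first define the energy. By \eqref{ericksen} the numbers
\[
 k_1=K_1-\tfrac12(K_2+K_4),\quad k_2=\tfrac12(K_2-K_4),\quad k_3=K_3,\quad k_4=K_2+K_4,\quad \ell=\tfrac14\min_ik_i
\]
are positive. Given $Q$ and $P$, let $\omega$ be the matrix whose $k$-th column $\omega_k$ is defined by $[Q,P_k]y=\omega_k\times y$ for $y\in\R^3$. Put
\begin{gather*}
 \rho=\tfrac32|Q|^2,\qquad \Pi=3Q^2-\tfrac12|Q|^2\Id,\qquad \Pi^\perp=\rho\Id-\Pi,\qquad X=\omega\Pi^\perp,\\
 G_1=\tfrac12|X-X^T|^2,\quad G_2=\rho^2(\tr\omega)^2,\quad G_3=|\omega\Pi|^2,\quad G_4=\tfrac14|X+X^T-(\tr\omega)\Pi^\perp|^2,\\
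 \hat G=(k_1-2\ell)G_1+(k_2-2\ell)G_2+(k_3-4\ell)G_3+(k_4-4\ell)G_4\ \ge0 .
\end{gather*}
For an integer $p\ge0$ and $s>0$ define
\begin{equation}\label{model}
 W_{p,1}(Q,P)=\ell(1+\rho^{p+3})|P|^2+\rho^p\hat G,\qquad W_{p,s}(Q,P)=W_{p,1}(Q/s,P/s).
\end{equation}

Eigenvalue bounds are described by the compact convex sets
\[
 \K_\sigma=\{Q\in\mcS:\lambda_{\min}(Q)\ge-\sigma/3\},\qquad\sigma>0 .
\]
All eigenvalues of $Q\in\K_\sigma$ lie in $[-\frac\sigma3,\frac{2\sigma}3]$, and the physical tensors form the interior of $\K_1$. We call $\sigma$ \emph{admissible} if $F$ is smooth near $\K_\sigma$ and
\begin{equation}\label{admissible}
 e\cdot F'(Q)e\le0\qquad\text{whenever }Q\in\K_\sigma\text{ and }Qe=-\tfrac\sigma3e .
\end{equation}
This condition is already necessary for spatially constant solutions to remain in $\K_\sigma$.

\begin{theorem}\label{thmMain}
Assume \eqref{ericksen} and let $s>0$. The density $W=W_{p,s}$ is an $O(3)$-invariant polynomial, it satisfies $W\ge\ell s^{-2}|\nabla Q|^2$, and it equals $W_{OF}$ when $Q=s(n\otimes n-\frac13\Id)$.

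Moreover, there is an absolute constant $C_0$ with the following property. Let $p\ge C_0\max k_i/\min k_i$, let $\sigma$ be admissible, and let $\tilde Q$ and the compatible data $Q_0$ take values in $\K_\sigma$. Then \eqref{flow} has a unique global classical solution. It is smooth on $\overline\Omega\times(0,\infty)$ and
\[
 Q(x,t)\in\K_\sigma,\qquad |\nabla Q(x,t)|\le C(1+t^{-1/2})\qquad\text{for all }x\in\overline\Omega,\ t>0,
\]
with $C$ independent of $Q_0$.
\end{theorem}

Both of the usual bulk potentials are covered.

\begin{proposition}\label{propBulk}
\emph{(i)} For \eqref{bulk} with $b^2\ge24ac$, put $s_+=(b+\sqrt{b^2-24ac})/4c$. Every $\sigma>0$ with $s_+\le\sigma\le b/c$ is admissible.

\emph{(ii)} Let $F=\psi+F_0$, where $F_0$ is smooth on $\mcS$, and $\psi$ is smooth, convex and $O(3)$-invariant on the interior of $\K_1$ and tends to $+\infty$ at $\del\K_1$. Every $\sigma<1$ sufficiently close to $1$ is admissible.
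\end{proposition}

The choice $\sigma=s_+$ in (i) gives the eigenvalue interval of~\cite{IXZ}. Part (ii) includes the Ball--Majumdar potential. For that potential, if $Q_0$ and $\tilde Q$ are physical, the eigenvalues stay a fixed distance away from $-\frac13$ and $\frac23$ for all time.

The large exponent $p$ is needed only for physicality. Regularity holds in a much wider class.

\begin{definition}
A density is of \emph{commutator type} if
\begin{equation}\label{commutator}
 W(Q,P)=\alpha(|Q|^2)|P|^2+G(Q,M),\qquad M_k=[Q,P_k],
\end{equation}
where $\alpha$ and $G$ are smooth, $\alpha>0$, $\alpha'\ge0$, $G(Q,\cdot)$ is a nonnegative quadratic form on triples of skew matrices, and $Q:G_Q+4G\ge0$.
\end{definition}

The last condition holds whenever $G$ is a sum of nonnegative terms that are homogeneous polynomials in $Q$. In particular $W_{p,s}$ is of commutator type for every $p\ge0$.

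\begin{theorem}\label{thmLarge}
Let $W$ be of commutator type and let $F$ be given by \eqref{bulk}. For all compatible data, \eqref{flow} has a unique global classical solution. It is smooth on $\overline\Omega\times(0,\infty)$, and $Q$ and $\nabla Q$ are bounded uniformly in time.
\end{theorem}

Both theorems follow from a result on general systems. In it we read \eqref{flow} as an equation for a map $u$ into a finite dimensional Euclidean space $V$, with boundary datum $\tilde u$.

\begin{theorem}\label{thmGeneral}
Let $\K\subset V$ be compact and convex. Let $F(u)$ and $W(u,P)$ be smooth for $u$ near $\K$, with $W(u,\cdot)$ a quadratic form on $V^3$. Suppose there are $\mu>0$ and smooth scalar functions $f(u)$, $A^{kl}(u)$ such that, for all $u\in\K$, $P\in V^3$ and $\xi\in\R^3$,
\begin{gather}
 W(u,P)\ge\mu|P|^2,\qquad A^{kl}(u)\xi_k\xi_l\ge\mu|\xi|^2,\label{H1}\\
 f'(u)\cdot W_{P_k}=A^{kl}(u)\,f'(u)\cdot P_l,\qquad
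 f''(u)P_k\cdot W_{P_k}+f'(u)\cdot W_u\ge\mu|P|^2 .\label{H2}
\end{gather}
Then every classical solution of \eqref{flow} on $[0,T)$ with values in $\K$ satisfies
\[
 |\nabla u(x,t)|\le C(1+t^{-1/2}),
\]
with $C$ independent of $u$ and $T$. If $T<\infty$, the solution extends beyond $T$. If $B_r(x)\subset\Omega$ and $r\le\min\{1,\sqrt t\}$, then $|\nabla u(x,t)|\le C'/r$, where $C'$ depends only on $W$, $F$ and $\K$.
\end{theorem}

\begin{remark}
For the harmonic map energy of a metric on $\K$, condition \eqref{H2} says that $f$ is strictly geodesically convex. Theorem~\ref{thmGeneral} thus carries a familiar regularity criterion for the harmonic map flow over to anisotropic energies. There is no restriction on the ellipticity ratio or on the size of $\K$.
\end{remark}

Since the estimates do not depend on the initial data, they pass to limits. We interpret $\gamma=\infty$ as the constraint $Q=\tilde Q$ on $\del\Omega$, with no surface term in $\E$.

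\begin{corollary}\label{corRough}
Let $W$, $\sigma$ and $\tilde Q$ be as in Theorem~\ref{thmMain}, let $0\le\gamma\le\infty$, and let $Q_0\in H^1(\Omega;\K_\sigma)$, with trace $\tilde Q$ if $\gamma=\infty$. There is a global solution with values in $\K_\sigma$ that attains $Q_0$ in $L^2$ and satisfies
\begin{equation}\label{energyIneq}
 \E[Q(t)]+\int_0^t\!\!\int_\Omega|\del_tQ|^2\le\E[Q_0].
\end{equation}
For $t>0$ it is smooth in $\Omega$, and in $\overline\Omega$ if $\gamma<\infty$. Every minimizer of $\E$ in this class of maps is an equilibrium of \eqref{flow} with the same smoothness.
\end{corollary}

Finally, one cannot obtain Theorem~\ref{thmMain} within the customary family.

\begin{proposition}\label{propNoGo}
Let $W$ be given by \eqref{cubic} with $(L_2+L_3,L_4)\ne(0,0)$, and let $F$ be smooth near $\K_\sigma$. There is $Q_0\in C^\infty(\mathbb T^3;\K_\sigma)$ such that any classical solution starting from $Q_0$ leaves $\K_\sigma$ immediately.
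\end{proposition}

\begin{remark}
The results have three limitations. They replace \eqref{cubic}, so they do not decide the questions on strict physicality raised for that density in~\cite{Ba}. The density \eqref{model} is isotropic at $Q=0$, and the degree needed for physicality grows with the anisotropy. For strong anchoring we prove smoothness only in the interior.
\end{remark}

\subsection*{Notational convention.}
Repeated indices are summed, $A:B=\tr(A^TB)$, $|A|^2=A:A$, and $\nu$ is the outer unit normal. A solution is \emph{classical} if $u,\nabla u,\nabla^2u,\del_tu$ are continuous on $\overline\Omega\times[0,T)$. Maps on $\mathbb T^3$ are viewed as periodic maps on $\R^3$. We write $D_r(x)$ for the intersection of $B_r(x)$ with the closed spatial domain, and $\Gamma_r(z)=D_r(x)\times(t-r^2,t]$ for $z=(x,t)$. Note that
\begin{equation}\label{nest}
 z'\in\Gamma_r(z)\quad\Longrightarrow\quad\Gamma_{r'}(z')\subset\Gamma_{r+r'}(z).
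\end{equation}

\section{Global well-posedness for large initial data}\label{sxnGlobal}

In Subsections~\ref{sxnLiouville}--\ref{sxnScale} we work under the hypotheses of Theorem~\ref{thmGeneral}, and all solutions take values in $\K$. Multiplying \eqref{flow} by $f'(u)$ and using \eqref{H2} gives
\begin{equation}\label{subsolution}
\begin{aligned}
 \del_tf(u)-\del_k\big(A^{kl}\del_lf(u)\big)&\le-\mu|\nabla u|^2-f'(u)\cdot F'(u)&&\text{in }\Omega,\\
 \nu_kA^{kl}\del_lf(u)&=-\gamma f'(u)\cdot(u-\tilde u)&&\text{on }\del\Omega .
\end{aligned}
\end{equation}
This is the only use we make of \eqref{H2}. We also need two standard facts about strongly parabolic systems.

\begin{lemma}\label{lmaLocal}
\emph{(i)} For compatible data $u_0$ with values in $\K$ there is a unique classical solution on a time interval whose length is bounded below in terms of $\|u_0\|_{C^3}$. It takes values near $\K$ and is smooth for $t>0$.

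\emph{(ii)} If $r\le\min\{1,\sqrt t\}$ and $|\nabla u|\le\Lambda/r$ on $\Gamma_r(z)$, then $r^{i+2j}|\nabla^i\del_t^ju|\le C(i,j,\Lambda)$ on $\Gamma_{r/2}(z)$. The same holds on $\R^3$, and uniformly on all half-spaces, when $F=0$ and $\gamma=0$.
\end{lemma}

For (i) see~\cite{GM,AT}. For (ii), rescale to $r=1$. Then $\del_tu$ is a bounded function plus the divergence of a bounded field, so $u$ is $\frac12$-H\"older in time. Hence $u$ solves a linear divergence form system with H\"older coefficients, bounded right hand side and H\"older conormal data. The linear Schauder theory~\cite{Cam,DZ,So} gives a H\"older bound for $\nabla u$, and then bounds for all derivatives.

\subsection{A Liouville theorem for equilibria}\label{sxnLiouville}

Let $H$ be $\R^3$ or a closed half-space. An \emph{entire solution} is a smooth map $u:H\to\K$ with bounded gradient such that
\begin{equation}\label{static}
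 \del_kW_{P_k}=W_u\ \text{ in }H,\qquad\nu_kW_{P_k}=0\ \text{ on }\del H .
\end{equation}

\begin{proposition}\label{propLiouville}
Every entire solution is constant.
\end{proposition}

\begin{proof}
Suppose not. Let $f_*$ be the infimum of $\sup f(u)$ over all nonconstant entire solutions, on all $H$. In this proof $C$, $C_i$, $c_0$ and $\beta$ depend only on $W$, $f$, $A$, $\mu$ and $\K$. The constant $c_0>0$ is defined in Step~2, and a small number $\eta>0$, depending only on these constants, is fixed in Step~5. Choose a nonconstant entire solution $u$ with
\begin{equation}\label{extremal}
 \bar f:=\sup f(u)<f_*+c_0\eta .
\end{equation}
If $H$ is a half-space, use orthonormal coordinates in which $H=\{x_3\ge0\}$. Set
\[
 w=\bar f-f(u),\qquad D_R=D_R(0),\qquad m(R)=\int_{D_R}|\nabla u|^2 .
\]
Then $0\le w\le C$ and $\inf w=0$. By \eqref{subsolution} with $F=0$ and $\gamma=0$,
\begin{equation}\label{super}
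 \int_HA^{kl}\del_lw\,\del_k\psi\ge\mu\int_H|\nabla u|^2\psi
\end{equation}
for all Lipschitz $\psi\ge0$ with compact support. We do not require $\psi$ to vanish on $\del H$.

\step{Step 1: Sublinear growth of the energy.}
After even reflection, $w$ is a nonnegative supersolution of a uniformly elliptic divergence form equation on $\R^3$. The weak Harnack inequality~\cite[Theorem 8.18]{GT} gives
\begin{equation}\label{harnack}
 \frac1{|D_r(y)|}\int_{D_r(y)}w\le C_1\inf_{D_r(y)}w\qquad\text{for all }y\in H,\ r>0 .
\end{equation}
In \eqref{super} take $\psi=\varphi^2(w+\eps)^{-1/2}$, where $\varphi$ is a standard cutoff between $B_R$ and $B_{2R}$. Use Young's inequality and the bound $w\le C$, and let $\eps\to0$. Together with \eqref{harnack} this yields
\begin{equation}\label{sublinear}
 m(R)\le CR^{-2}\int_{D_{2R}}w^{1/2}\le CR\,\big(\inf_{D_{2R}}w\big)^{1/2}=o(R)\qquad\text{as }R\to\infty .
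\end{equation}

\step{Step 2: Energy concentrates where $w>\eta$.}
We claim that there is $\theta>0$, depending on $u$, such that
\begin{equation}\label{concentration}
 w(y)>\eta\quad\Longrightarrow\quad\int_{D_r(y)}|\nabla u|^2\ge\theta r\ \text{ for some }r>0 .
\end{equation}
Otherwise there are points $y_j$ with $w(y_j)>\eta$ and $\sup_rr^{-1}\int_{D_r(y_j)}|\nabla u|^2\to0$. Since $u$ is nonconstant, we can choose $r_j$ with $r_j\sup_{D_{r_j}(y_j)}|\nabla u|=1$. Put $u_j(x)=u(y_j+r_jx)$ and $w_j=\bar f-f(u_j)$. For the rest of this step $D_r$ refers to the domain of $u_j$. We have
\[
 \sup_{D_1}|\nabla u_j|=1,\qquad\int_{D_2}|\nabla u_j|^2\to0 .
\]
By Lemma~\ref{lmaLocal}(ii), $\nabla u_j\to0$ uniformly on $D_{1/2}$, so $w_j\ge\eta/2$ there for large $j$. Since $|D_{1/2}|\ge|D_2|/128$, inequality \eqref{harnack} gives
\begin{equation}\label{drop}
 w_j\ge c_0\eta\ \text{ on }D_2,\qquad c_0:=1/(256C_1).
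\end{equation}
Next, $\sup_{D_{3/2}}|\nabla u_j|\to\infty$. Indeed, along a bounded subsequence Lemma~\ref{lmaLocal}(ii) would give $\nabla u_j\to0$ uniformly on $D_1$.

Let $x_j$ maximize $(2-|x|)|\nabla u_j(x)|$ on $D_2$, and put $g_j=|\nabla u_j(x_j)|$ and $h_j=1-|x_j|/2$. Then $g_jh_j\to\infty$, and $|\nabla u_j|\le2g_j$ on $D_{h_j}(x_j)\subset D_2$. By Lemma~\ref{lmaLocal}(ii), a subsequence of $u_j(x_j+\cdot/g_j)$ converges smoothly on compact sets to an entire solution $u_\infty$ with $|\nabla u_\infty(0)|=1$. By \eqref{drop} and \eqref{extremal}, $\sup f(u_\infty)\le\bar f-c_0\eta<f_*$. This contradicts the definition of $f_*$ and proves \eqref{concentration}.

\step{Step 3: The energy in $\{w>\eta\}$.}
Let $S=D_{2R}\cap\{w>\eta\}$, and let $I_k$ be its projection onto the $k$-th coordinate axis. For large $R$ and $y\in S$, the radius in \eqref{concentration} is at most $R$. Otherwise $m(3r)\ge\theta r$ for some $r>R$, contrary to \eqref{sublinear}. By Vitali's lemma, $S$ is covered by balls of radii $5r_i$ with $\theta\sum r_i\le m(3R)$. Hence $|I_k|=o(R)$.

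By \eqref{static}, the stress tensor $\Sigma_{kl}=W\delta_{kl}-\del_ku\cdot W_{P_l}$ satisfies $\del_l\Sigma_{kl}=0$ in $H$ and $\Sigma_{kl}\nu_l=W\nu_k$ on $\del H$. Because $W$ is quadratic in $P$ and the dimension is three,
\[
 \tr\Sigma=3W-2W\ge\mu|\nabla u|^2,\qquad|\Sigma|\le C|\nabla u|^2 .
\]
Let $\xi_k(x)=\int_0^{x_k}\mathbf 1_{I_k}$, and let $\varphi$ be the cutoff of Step~1. The field $\varphi\xi$ is Lipschitz and tangent to $\del H$. Therefore
\[
 \int_H\varphi\sum_{k=1}^3\mathbf 1_{I_k}(x_k)\,\Sigma_{kk}=-\int_H\Sigma_{kl}\,\xi_k\,\del_l\varphi .
\]
On $S$ all three indicator functions equal $1$, so the sum on the left is $\tr\Sigma$. On the right, $|\xi||\nabla\varphi|=o(1)$ uniformly. It follows that
\begin{equation}\label{bad}
 m(R)\le C\int_{D_{2R}\cap\{w\le\eta\}}|\nabla u|^2+o(1)\,m(2R)\qquad\text{as }R\to\infty .
\end{equation}

\step{Step 4: The energy in $\{w\le\eta\}$.}
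Now let $\varphi$ be a cutoff between $B_{2R}$ and $B_{4R}$, and let $\bar u\in\K$ be the mean of $u$ over $D_{4R}$. For $0<\beta\le1$ put
\[
 \chi=\Big(\frac\eta{w+\eta}\Big)^\beta,\quad v=\varphi(u-\bar u),\quad
 Y=\int\chi\varphi^2|\nabla u|^2,\quad Z=\int|u-\bar u|^2|\nabla\varphi|^2 .
\]
Taking $\psi=\chi|v|^2/(w+\eta)$ in \eqref{super} gives
\[
 \mu\int\chi|v|^2\Big(\frac{|\nabla u|^2}{w+\eta}+\frac{|\nabla w|^2}{(w+\eta)^2}\Big)\le C\int\chi|v||\nabla v|\frac{|\nabla w|}{w+\eta}.
\]
By the Cauchy--Schwarz inequality we obtain, with $C$ independent of $\beta$ and $\eta$,
\begin{equation}\label{hardy}
 \int\chi|v|^2\Big(\frac{|\nabla u|^2}{w+\eta}+\frac{|\nabla w|^2}{(w+\eta)^2}\Big)\le C\int\chi|\nabla v|^2\le C(Y+Z).
\end{equation}
Next test \eqref{static} with $\chi\varphi v$. Since $|W_u|\le C|\nabla u|^2$ and $|\nabla\chi|=\beta\chi|\nabla w|/(w+\eta)$, Young's inequality gives
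\[
 Y\le CZ+C\beta^2\int\chi|v|^2\frac{|\nabla w|^2}{(w+\eta)^2}+C\int\chi|v|^2|\nabla u|^2 .
\]
Let $\tau\ge\eta$. We estimate the last integral by \eqref{hardy} on $\{w\le\tau\}$, and by $\chi|v|^2\le C(\eta/\tau)^\beta$ on $\{w>\tau\}$. The result is
\[
 Y\le CZ+C(\beta^2+\tau)(Y+Z)+C(\eta/\tau)^\beta m(4R).
\]
Fix $\beta$ and $\tau$ so small that $C(\beta^2+\tau)\le\frac12$, and require $\eta\le\tau$. Then $Y\le CZ+C\eta^\beta m(4R)$. Since $\chi\ge\frac12$ on $\{w\le\eta\}$, we conclude from \eqref{bad} that for all large $R$,
\begin{equation}\label{caccioppoli}
 m(R)\le C_2R^{-2}\int_{D_{4R}}|u-\bar u|^2+C_2\eta^\beta m(4R).
\end{equation}

\step{Step 5: Linearization at infinity.}
Fix $L\ge8$. There are $R_j\to\infty$ with $0<m(LR_j)\le L\,m(R_j)$. Otherwise $m(L^iR)\ge L^im(R)>0$ for some $R$ and all $i$, contrary to \eqref{sublinear}. Let $\theta_j=m(R_j)/R_j\to0$, let $\bar u_j$ be the mean of $u$ over $D_{LR_j}$, and put
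\[
 v_j(x)=\theta_j^{-1/2}\big(u(R_jx)-\bar u_j\big).
\]
Then $\int_{D_L}|\nabla v_j|^2\le L$. Along a subsequence $\bar u_j\to u_*\in\K$, and $v_j\to v_\infty$ weakly in $H^1(D_L)$ and strongly in $L^2(D_L)$. Also $u(R_j\cdot)\to u_*$ in $L^2(D_L)$.

In the equation for $v_j$, the term coming from $W_u$ has $L^1$ norm at most $CL\theta_j^{1/2}$. Hence $v_\infty$ is a weak solution of the constant coefficient system $\del_kW_{P_k}(u_*,\nabla v_\infty)=0$ in $D_L$, with the natural condition on $\del H$. The interior and boundary estimates for this system, and Poincar\'e's inequality, give
\[
 \min_{y\in V}\int_{D_4}|v_\infty-y|^2\le CL^{-3}\int_{D_L}|\nabla v_\infty|^2\le C_3L^{-2}.
\]
Divide \eqref{caccioppoli} at $R=R_j$ by $m(R_j)$ and let $j\to\infty$. We find
\[
 1\le C_2C_3L^{-2}+C_2\eta^\beta L .
\]
This is false if $L$ is chosen large and then $\eta$ small. Both choices depend only on $C_2,C_3,\beta,\tau$, so they can be made before $u$ is selected.
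\end{proof}

\subsection{Gradient bounds from small dissipation}

We return to \eqref{flow}. For $z=(x,t)$ let $d(z)=1/|\nabla u(z)|$. We call $z$ an \emph{$N$-peak} if $d=d(z)$ satisfies $N^2d^2\le t$ and $|\nabla u|\le2/d$ on $\Gamma_{Nd}(z)$.

\begin{lemma}\label{lmaPeak}
There are $\delta\in(0,\frac14)$ and $N\ge1$, independent of the solution, such that every $N$-peak $z=(x,t)$ with $d=d(z)\le1/N$ satisfies
\[
 d(x,t-\delta d^2)\le2d,\qquad\int_{t-\delta d^2}^t\int_{D_{Nd}(x)}|\del_tu|^2\ge\frac dN .
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lmaLocal}(ii), $|\del_t\nabla u|\le Cd^{-3}$ on $\Gamma_{d/2}(z)$. This gives the first inequality, with $\delta$ independent of $N$.

Suppose that for each $N=j$ the second inequality fails at a $j$-peak $(x_j,t_j)$ of a solution $u_j$, with $d_j\le1/j$. The maps $v_j(y,\tau)=u_j(x_j+d_jy,t_j+d_j^2\tau)$ satisfy
\[
 |\nabla v_j(0,0)|=1,\qquad|\nabla v_j|\le2\ \text{ on }\Gamma_j(0,0),\qquad\int_{-\delta}^0\int_{D_j(0)}|\del_\tau v_j|^2\le\frac1j .
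\]
They solve \eqref{flow} with $F$ and $\gamma$ replaced by $d_j^2F$ and $d_j\gamma$. Along a subsequence the rescaled domains converge to $\R^3$ or to a half-space, and $v_j$ converges smoothly on compact sets by Lemma~\ref{lmaLocal}(ii). The limit is independent of $\tau\in[-\delta,0]$. It is thus a nonconstant entire solution, contradicting Proposition~\ref{propLiouville}.
\end{proof}

\begin{proposition}\label{propEps}
Let $\eps_0=1/(7N^2)$ and $z_0=(x_0,t_0)$. If $R\le1$, $R^2<t_0$ and $\iint_{\Gamma_R(z_0)}|\del_tu|^2\le\eps_0R$, then $|\nabla u(z_0)|\le1/(\eps_0R)$.
\end{proposition}

\begin{proof}
The gradient is bounded on $\Gamma_R(z_0)$, so $d(\cdot)$ has a positive lower bound there. We first note a selection principle. If $\Gamma_{2Nd(z)}(z)\subset\Gamma_R(z_0)$, there is an $N$-peak $z'$ with
\begin{equation}\label{select}
 d(z')\le d(z),\qquad\Gamma_{Nd(z')}(z')\subset\Gamma_{2Nd(z)}(z).
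\end{equation}
Indeed, if $z$ is not a peak, some $y\in\Gamma_{Nd(z)}(z)$ has $d(y)<d(z)/2$. Then $\Gamma_{2Nd(y)}(y)\subset\Gamma_{2Nd(z)}(z)$ by \eqref{nest}. Replace $z$ by $y$ and repeat. The process stops because $d$ is bounded below.

Assume $d(z_0)\le\eps_0R$. We construct $N$-peaks $z_i=(x_i,t_i)$, $i\ge1$, such that $d_i=d(z_i)\le1/N$ and
\[
 \Gamma_{Nd_i}(z_i)\subset\Gamma_R(z_0),\qquad z_{i+1}\in\Gamma_{5Nd_i}(z_i),\qquad t_{i+1}\le t_i-\delta d_i^2 .
\]
Applying \eqref{select} to $z_0$ gives $z_1\in\Gamma_{2N\eps_0R}(z_0)$. Suppose $z_1,\dots,z_n$ have been found. The time intervals $(t_i-\delta d_i^2,t_i)$ are disjoint, so Lemma~\ref{lmaPeak} yields
\begin{equation}\label{length}
 \sum_{i=1}^nd_i\le N\iint_{\Gamma_R(z_0)}|\del_tu|^2\le N\eps_0R .
\end{equation}
The point $y=(x_n,t_n-\delta d_n^2)$ has $d(y)\le2d_n\le1/N$. By \eqref{nest} and \eqref{length},
\[
 \Gamma_{2Nd(y)}(y)\subset\Gamma_{5Nd_n}(z_n)\subset\Gamma_{2N\eps_0R+5N^2\eps_0R}(z_0)\subset\Gamma_R(z_0).
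\]
So \eqref{select} applies to $y$ and provides $z_{n+1}$. Hence \eqref{length} holds for every $n$. This is impossible, since the $d_i$ are bounded below.
\end{proof}

\subsection{A scale with small dissipation}\label{sxnScale}

\begin{proposition}\label{propScale}
For every $\eps>0$ there is $\vartheta>0$, independent of the solution, with the following property. If $z=(x,t)$ and $0<r\le\min\{1,\sqrt t\}$, then $\iint_{\Gamma_R(z)}|\del_tu|^2\le\eps R$ for some $R\in[\vartheta r,r/2]$.
\end{proposition}

\begin{proof}
All cylinders have vertex $z$, all balls have centre $x$, and time integrals end at $t$. We consider radii $\varrho\le\vartheta_0r$, where $\vartheta_0\le\frac1{10}$ is small. Put
\[
 \Theta(\varrho)=\varrho^{-3}\iint_{\Gamma_\varrho}|\nabla u|^2,\qquad\bar f(\varrho)=\sup_{\Gamma_\varrho}f(u).
\]
Multiply \eqref{flow} by $\varphi^2\del_tu$, where $\varphi$ is a parabolic cutoff between $\Gamma_\varrho$ and $\Gamma_{2\varrho}$. The bulk and surface densities are bounded, so they contribute $O(\varrho^2)$. We obtain
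\begin{equation}\label{localEnergy}
 \sup_{t-\varrho^2\le\tau\le t}\int_{D_\varrho}|\nabla u(\cdot,\tau)|^2+\iint_{\Gamma_\varrho}|\del_tu|^2\le C\varrho\,\big(\Theta(2\varrho)+\varrho\big).
\end{equation}

On $\Gamma_{4\varrho}$ let $w=\bar f(4\varrho)-f(u)+\varrho$, so that $\varrho\le w\le C$. By \eqref{subsolution},
\begin{equation}\label{parSuper}
 \del_tw-\del_k(A^{kl}\del_lw)\ge\mu|\nabla u|^2-C,\qquad|\nu_kA^{kl}\del_lw|\le C\ \text{ on }\del\Omega .
\end{equation}
Let $0\le\varphi\le1$ be smooth and supported in $B_{2\varrho}\times(t-4\varrho^2,\infty)$. Multiply \eqref{parSuper} by $\varphi^2w^{-1/2}$ and integrate by parts. The term containing $w^{-3/2}|\nabla w|^2$ has a favourable sign and absorbs the mixed term. Hence
\begin{equation}\label{test}
 \iint\varphi^2|\nabla u|^2\le C\int(\varphi^2w^{1/2})(\cdot,t)+C\iint w^{1/2}\big(|\del_t\varphi|+|\nabla\varphi|^2\big)+C\varrho^{7/2}.
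\end{equation}
With a standard cutoff this gives $\Theta(\varrho)\le C$, and likewise $\Theta(2\varrho)\le C$. By \eqref{localEnergy}, for $0<\kappa<\frac14$ the times after $t-2\kappa\varrho^2$ contribute at most $C\kappa$ to $\Theta(\varrho)$. For the earlier times we use \eqref{test} with a cutoff that vanishes after $t-\kappa\varrho^2$. This gives
\[
 \Theta(\varrho)\le C\kappa+C_\kappa J^{1/2}+C\varrho^{1/2},\qquad
 J=\varrho^{-5}\int_{t-4\varrho^2}^{t-\kappa\varrho^2}\int_{D_{2\varrho}}w .
\]
The parabolic weak Harnack inequality~\cite{Tr}, applied to \eqref{parSuper}, states that
\[
 J\le C_\kappa\big(\inf_{\Gamma_{\kappa\varrho}}w+\varrho\big).
\]
Near $\del\Omega$ it reduces to the interior inequality in the usual way: write the bounded conormal data as the flux of a bounded vector field, flatten $\del\Omega$ by a volume preserving map, and reflect. Consequently
\begin{equation}\label{theta}
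 \Theta(\varrho)\le C\kappa+C_\kappa\big(\bar f(4\varrho)-\bar f(\kappa\varrho)+\varrho\big)^{1/2}.
\end{equation}

Let $\varrho_j=(\kappa/4)^j\vartheta_0r$. The differences $\bar f(4\varrho_j)-\bar f(\kappa\varrho_j)$ telescope, so for any $n$ one of the first $n$ of them is at most $C/n$. For that $j$ put $R=\varrho_j/2$. By \eqref{localEnergy} and \eqref{theta},
\[
 R^{-1}\iint_{\Gamma_R}|\del_tu|^2\le C\kappa+C_\kappa(n^{-1}+\vartheta_0)^{1/2}.
\]
Choose first $\kappa$, and then $n$ and $\vartheta_0$, to make this at most $\eps$. The claim follows with $\vartheta=\frac12(\kappa/4)^n\vartheta_0$.
\end{proof}

\subsection{Global solutions}

\begin{proof}[Proof of Theorem~\ref{thmGeneral}]
Let $r\le\min\{1,\sqrt t\}$. Proposition~\ref{propScale} with $\eps=\eps_0$, followed by Proposition~\ref{propEps}, gives $|\nabla u(x,t)|\le1/(\eps_0\vartheta r)$. If $T<\infty$, Lemma~\ref{lmaLocal}(ii) then bounds $\|u(t)\|_{C^3}$ on $[T/2,T)$, and Lemma~\ref{lmaLocal}(i) extends the solution.

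If $B_r(x)\subset\Omega$, none of the cylinders used meets $\del\Omega$. For such cylinders the proofs of Lemma~\ref{lmaPeak} and Proposition~\ref{propScale} use only the interior equation. Their constants are therefore independent of $\Omega$, $\gamma$ and $\tilde u$.
\end{proof}

We will use the following elementary fact twice. Suppose $g\in C^2(\overline\Omega)$ attains its minimum at $x$, and suppose $\del_\nu g(x)\ge0$ if $x\in\del\Omega$. Then
\begin{equation}\label{calculus}
 \nabla g(x)=0,\qquad\Delta g(x)\ge0 .
\end{equation}
Indeed, at a boundary minimum $\del_\nu g\le0$, so the whole gradient vanishes. The Hessian is then nonnegative in all inward directions, and hence in all directions.

\begin{proof}[Proof of Theorem~\ref{thmLarge}]
By Lemma~\ref{lmaFlow}, conditions \eqref{H1}--\eqref{H2} hold on every ball of $\mcS$, with $f=\frac12|Q|^2$ and $A^{kl}=2\alpha\delta_{kl}$. Since $c>0$, we can choose $R\ge\max\{\|Q_0\|_\infty,\|\tilde Q\|_\infty\}$ such that $Q:F'(Q)\ge0$ for $|Q|\ge R$.

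Suppose $|Q(\cdot,t)|$ has a maximum larger than $R$ at $x$. If $x\in\del\Omega$, then $\del_\nu|Q|^2\le0$ there by \eqref{subsolution}. So \eqref{calculus} applies to $g=-|Q|^2$, and \eqref{subsolution} gives $\del_t|Q|^2\le0$ at $(x,t)$. Hence $|Q|\le R$ as long as the solution exists. Now apply Theorem~\ref{thmGeneral} with $\K=\{|Q|\le R\}$.
\end{proof}

\section{Preservation of physicality}\label{sxnPhys}

We will repeatedly use that $\lambda_{\min}(Q)\le-|Q|/\sqrt6$ for every $Q\in\mcS$.

\begin{proof}[Proof of Theorem~\ref{thmMain}]
The algebraic assertions are proved in Appendix~\ref{appOF}. By Lemma~\ref{lmaFlow} and Theorem~\ref{thmGeneral}, it remains to show that a classical solution cannot leave $\K_\sigma$.

Write $W$ in the form \eqref{commutator} and let $Z_k=\del G/\del M_k$. Fix $(x,t)$, let $e$ be a unit eigenvector for the least eigenvalue of $Q(x,t)$, and put $g=e\cdot Qe$, with $e$ held constant. At $(x,t)$ we have $e\cdot[Q,B]e=0$ for every matrix $B$. So \eqref{expanded} gives, at this point,
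\begin{equation}\label{eigen}
 \del_tg=2\del_k(\alpha\del_kg)+\mathcal R-e\cdot F'(Q)e,\qquad
 \mathcal R=e\cdot\big(-2\alpha'|P|^2Q-G_Q+2[P_k,Z_k]\big)e ,
\end{equation}
where $P=\nabla Q$. If $x\in\del\Omega$, the boundary condition similarly gives
\begin{equation}\label{eigenBC}
 2\alpha\,\del_\nu g=\gamma\,(e\cdot\tilde Qe-g).
\end{equation}

\step{Step 1: $\mathcal R\ge0$.}
The expression $\mathcal R$ for $W_{p,s}$ at $(Q,P)$ is $s^{-1}$ times the one for $W_{p,1}$ at $(Q/s,P/s)$. So we may take $s=1$. Then
\[
 \alpha'=\tfrac32\ell(p+3)\rho^{p+2},\qquad G_Q=3p\rho^{p-1}\hat G\,Q+\rho^p\hat G_Q,\qquad Z_k=\rho^p\hat G_{M_k},\qquad e\cdot Qe\le-\tfrac13\rho^{1/2}.
\]
The first term of $G_Q$ makes a nonnegative contribution to $\mathcal R$. Each $G_i$ is a fixed polynomial, homogeneous of degree $4$ in $Q$ and degree $2$ in $M$, and $|M|\le2|Q||P|$. Hence there is an absolute constant $C_0$ with
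\[
 |\hat G_Q|+2\big|[P_k,\hat G_{M_k}]\big|\le\tfrac14C_0\,(\max_ik_i)\,\rho^{5/2}|P|^2 .
\]
Since $\ell=\frac14\min k_i$, our assumption on $p$ gives
\[
 \mathcal R\ge\big(\ell(p+3)-\tfrac14C_0\max_ik_i\big)\rho^{p+5/2}|P|^2\ge0 .
\]

\step{Step 2: The maximum principle.}
The function $h(t)=-\frac\sigma3-\min_x\lambda_{\min}(Q(x,t))$ is locally Lipschitz, and $h(0)\le0$. Consider a time at which $h$ is differentiable, positive and small. Let $x$ attain the minimum, and define $e$ and $g$ as above. Then $g(\cdot,t)$ is minimal at $x$, and $h'(t)=-\del_tg(x,t)$.

If $x\in\del\Omega$, then $\del_\nu g\ge0$ by \eqref{eigenBC}, because $e\cdot\tilde Qe\ge-\frac\sigma3>g$. So \eqref{calculus} applies, and \eqref{eigen} and Step~1 give $h'\le e\cdot F'(Q)e$. The tensor $Q^*=\frac\sigma{\sigma+3h}Q(x,t)$ lies in $\K_\sigma$ and satisfies $Q^*e=-\frac\sigma3e$. By \eqref{admissible},
\[
 h'\le e\cdot F'(Q^*)e+C|Q-Q^*|\le Ch .
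\]
Gronwall's inequality shows that $h$ never becomes positive.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{propBulk}]
Let $Q\in\K_\sigma$ and $Qe=-\frac\sigma3e$ with $|e|=1$.

(i) We have $|Q|^2\le\frac23\sigma^2$ and $b\ge c\sigma$. Therefore
\[
 e\cdot F'(Q)e=-\frac{a\sigma}3-\frac{b\sigma^2}9+\frac{b-c\sigma}3|Q|^2\le-\frac\sigma9\,(2c\sigma^2-b\sigma+3a).
\]
This is nonpositive, since $s_+$ is the larger root of the quadratic.

(ii) Let $\Lambda=\psi'(Q)$, and take an orthonormal eigenbasis of $Q$ containing $e$. By invariance, $\Lambda$ is diagonal in this basis, and $\Lambda_i=\Lambda_j$ whenever $\lambda_i=\lambda_j$. Apply the monotonicity of $\psi'$ to $Q$ and the tensor obtained by exchanging $\lambda_i$ and $\lambda_j$. This gives $(\Lambda_i-\Lambda_j)(\lambda_i-\lambda_j)\ge0$. Hence $e\cdot\Lambda e=\lambda_{\min}(\Lambda)\le-|\Lambda|/\sqrt6$. By convexity, $|\Lambda||Q|\ge\psi(Q)-\psi(0)$, which tends to infinity uniformly as $\sigma\uparrow1$. Since $F_0'$ is bounded on $\K_1$, \eqref{admissible} follows.
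\end{proof}

\begin{proof}[Proof of Proposition~\ref{propNoGo}]
Let $Q_0=\diag(\frac\sigma6+h,\frac\sigma6-h,-\frac\sigma3)$, where $h$ is smooth, $h(0)=0$ and $|h|\le\frac\sigma2$. Then $Q_0$ takes values in $\K_\sigma$. At $x=0$, $t=0$, the flow of \eqref{cubic} gives
\[
 \del_tQ_{33}=-\tfrac23(L_2+L_3)(\del_1^2h-\del_2^2h)-2L_4\big((\del_3h)^2-\tfrac13|\nabla h|^2\big)-F'(Q_0(0))_{33}.
\]
The first and second derivatives of $h$ at $0$ can be prescribed freely, so each of the two brackets containing $h$ can take any real value. We can thus make $\del_tQ_{33}<0$. Then $Q_{33}(0,t)<-\frac\sigma3$ for small $t>0$.
\end{proof}

\section{Finite energy data and strong anchoring}\label{sxnRough}

\begin{proof}[Proof of Corollary~\ref{corRough}]
Extend $Q_0$ across $\del\Omega$ by reflection, mollify, and multiply by $1-1/j$. This gives smooth maps $Q_0^j\to Q_0$ in $H^1$, with values in the interior of $\K_\sigma$. If $\gamma<\infty$, put $\gamma_j=\gamma$. If $\gamma=\infty$, let $\gamma_j\to\infty$ so slowly that $\gamma_j\int_{\del\Omega}|Q_0^j-\tilde Q|^2\to0$.

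By ellipticity, the boundary condition with constant $\gamma_j$ can be solved for $\del_\nu Q$ in terms of the boundary values of $Q$. We give $Q_0^j$ this normal derivative by a correction in a thin layer. The correction vanishes on $\del\Omega$ and can be made arbitrarily small in $H^1\cap L^\infty$. The resulting data are compatible, take values in $\K_\sigma$, and have energies converging to $\E[Q_0]$.

Let $Q^j$ be the solutions given by Theorem~\ref{thmMain}. They satisfy the energy identity, so $\|Q^j(t)-Q_0^j\|_{L^2}\le C\sqrt t$. By Theorem~\ref{thmGeneral} and Lemma~\ref{lmaLocal}(ii), a subsequence converges smoothly on compact subsets of $\Omega\times(0,\infty)$, and of $\overline\Omega\times(0,\infty)$ if $\gamma<\infty$. If $\gamma=\infty$, the bounds on $\|Q^j(t)\|_{H^1}$ and $\gamma_j\int_{\del\Omega}|Q^j(t)-\tilde Q|^2$ show that the limit has trace $\tilde Q$. Fatou's lemma gives \eqref{energyIneq}. If $Q_0$ is a minimizer, \eqref{energyIneq} forces $\del_tQ=0$, so $Q_0=Q(1)$ is an equilibrium with the stated smoothness.
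\end{proof}

\appendix

\section{The gradient flow for densities of commutator type}\label{appFlow}

\begin{lemma}\label{lmaFlow}
Let $W$ be of commutator type, and let $Z_k=\del G/\del M_k$. Then \eqref{flow} reads
\begin{equation}\label{expanded}
 \del_tQ=2\del_k(\alpha\,\del_kQ)+[Q,\del_kZ_k]+2[\del_kQ,Z_k]-2\alpha'|\nabla Q|^2Q-G_Q-F'(Q),
\end{equation}
with boundary condition $2\alpha\,\del_\nu Q+[Q,\nu_kZ_k]+\gamma(Q-\tilde Q)=0$. Conditions \eqref{H1}--\eqref{H2} hold on $\mcS$ with $f=\frac12|Q|^2$, $A^{kl}=2\alpha\delta_{kl}$ and $\mu=\alpha(0)$.
\end{lemma}

\begin{proof}
If $B$ is symmetric, then $[B,Y]:Z=Y:[B,Z]$ for all matrices $Y,Z$. Also, the commutator of a symmetric and a skew matrix lies in $\mcS$. Differentiating \eqref{commutator} therefore gives
\[
 W_{P_k}=2\alpha P_k+[Q,Z_k],\qquad W_Q=2\alpha'|P|^2Q+G_Q-[P_k,Z_k],
\]
which yields \eqref{expanded} and the boundary condition. Next, $Q:[Q,Z_k]=0$ and $Q:[P_k,Z_k]=-M_k:Z_k=-2G$. Hence $Q:W_{P_k}=2\alpha\,Q:P_k$ and
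\[
 P_k:W_{P_k}+Q:W_Q=2(\alpha+\alpha'|Q|^2)|P|^2+Q:G_Q+4G\ge2\alpha(0)|P|^2 .\qedhere
\]
\end{proof}

\section{The reduction to the Oseen--Frank energy}\label{appOF}

By \eqref{model}, $W_{p,s}$ is a polynomial and $W_{p,s}\ge\ell s^{-2}|P|^2$. Under a change of frame $O\in O(3)$, the matrices $\Pi$ and $\Pi^\perp$ are conjugated by $O$, and $\omega$ becomes $(\det O)\,O\omega O^T$. So each $G_i$ is invariant.

For the reduction we may take $s=1$ and $Q=n\otimes n-\frac13\Id$. Then
\[
 \rho=1,\quad\Pi=n\otimes n,\quad|\nabla Q|^2=2|\nabla n|^2,\quad[Q,\del_kQ]=n\otimes\del_kn-\del_kn\otimes n,
\]
so $\omega_k=\del_kn\times n$. At a given point choose coordinates with $n=e_3$. There $\nabla n_3=0$ and
\[
 \omega=\begin{pmatrix}\del_1n_2&\del_2n_2&\del_3n_2\\-\del_1n_1&-\del_2n_1&-\del_3n_1\\0&0&0\end{pmatrix}.
\]
The matrix $X$ keeps the first two columns of $\omega$, and $\omega\Pi$ keeps the third. Thus
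\begin{gather*}
 G_1=(\dv n)^2,\qquad G_2=(n\cdot\curl n)^2,\qquad G_3=|n\times\curl n|^2,\\
 G_4=\tfrac12(\del_1n_1-\del_2n_2)^2+\tfrac12(\del_1n_2+\del_2n_1)^2 .
\end{gather*}
These are the four deformation modes of a director field; see~\cite{Se}. Expanding the squares gives
\[
 |\nabla n|^2=\tfrac12(G_1+G_2)+G_3+G_4,\qquad\tr(\nabla n)^2-(\dv n)^2=G_4-\tfrac12(G_1+G_2).
\]
Consequently $W_{p,1}=4\ell|\nabla n|^2+\hat G=\sum_ik_iG_i=W_{OF}$.

\end{document}
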